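# Moving branch cuts and Enflo's uniform version of Hilbert's fifth problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the additive group of integer-valued functions in $L^2[0,1]$ is uniformly homeomorphic to Hilbert space. So are some commutative groups with torsion and some non-commutative groups with small subgroups. Hence Enflo's uniform version of Hilbert's fifth problem has a negative answer, even for commutative groups on Hilbert space. The main tool is a global Hölder continuous logarithm on the unitary group of $L^\infty$ with the $L^p$ metric. By a separate argument we show that the closed unit ball and the unit sphere are bi-Lipschitz equivalent in $L^1$ and in $C[0,1]$, and uniformly homeomorphic in Hilbert space.

## 1. Introduction

### The problem and earlier results

By the theorem of Gleason and Montgomery–Zippin, a locally Euclidean group is a Lie group. In infinite dimensions, Birkhoff [Bi] obtained a Lie structure under differentiability assumptions. Topological assumptions alone do not suffice. Bessaga and Pełczyński [BP] showed that the space of measurable maps from $[0,1]$ into any non-trivial Polish group is homeomorphic to $\ell^2$; see also Keesling [Ke].

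Enflo [En] studied the problem with uniform homeomorphisms, that is, bijections that are uniformly continuous in both directions. His theory is presented in [BL, Chapter 17]. A *uniform Banach group* is a Banach space with a second group law, with identity $0$, whose operations are uniformly continuous in norm.

**Problem.** Is every uniform Banach group a Banach–Lie group? In particular, must a commutative group that is uniformly homeomorphic to Hilbert space be isomorphic to the additive group of a Banach space?

Enflo obtained positive results for commutative groups under extra hypotheses. These concern the escape of powers from a neighbourhood of the identity, and square roots or moduli of continuity. To my knowledge, all known commutative examples arise by transporting the addition of a vector space along a uniform homeomorphism.

Benyamini–Lindenstrauss [BL] and Prassidis–Weston [PW] asked for a non-commutative example. Doucha [Do] presents one, with a dense free subgroup, on a Banach space constructed for the purpose. I know of no earlier counterexample to the Problem that is commutative, or that is modelled on Hilbert space.

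### Results

Let $\mathbb T=\mathbb R/\mathbb Z$. For $t\in\mathbb T$ let $|t|\le\frac12$ be its distance to $0$. If $\Gamma$ is a separable group with a bi-invariant metric $\rho$, let $L^p(\Gamma)$ be the group of measurable maps $f:[0,1]\to\Gamma$ with $\rho(f,e)\in L^p$, modulo null sets. It carries the bi-invariant metric $\|\rho(f,g)\|_p$. We write $L^p=L^p(\mathbb R)$.

Call a map between metric spaces *tame* if it has a modulus of continuity $C(t+t^\alpha)$ for some $C$ and some $0<\alpha\le1$.

**Theorem A.** *Let $1\le p<\infty$. Each of the following groups is uniformly homeomorphic to $L^p$, and none is a Banach–Lie group.*

1. *The closed subgroup $L^p(\mathbb Z)$ of $L^p$. It has no non-trivial one-parameter subgroup.*
2. *The commutative group $L^p\times L^p(\mathbb T)$. Every element lies on a one-parameter subgroup, and every identity neighbourhood contains a circle subgroup.*
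3. *The group $L^p\times L^p(\Gamma)$, for any infinite metrizable profinite group $\Gamma$. Every identity neighbourhood contains a copy of $\Gamma$.*

*In cases 1 and 2 the homeomorphism and its inverse are tame.*

Transporting these group laws to $L^p$ gives uniform Banach groups. Taking $p=2$ answers both parts of the Problem negatively. With $\Gamma=\prod_n S_n$, we get a uniformly continuous group law on Hilbert space for which every ball about $0$ contains a copy of every finite group.

The proof rests on the following logarithm.

**Theorem B.** *There are a constant $C$ and a map $s$ assigning to each measurable $x:[0,1]\to\mathbb T$ a measurable $s(x):[0,1]\to[0,2]$, such that $s(x)\equiv x\pmod 1$ and*
$$\|s(x)-s(y)\|_p\le C\|x-y\|_p^{1/(30p)}\qquad(1\le p<\infty).$$

Translation by an element of order two in Theorem A gives a uniformly continuous involution of Hilbert space whose displacement is bounded below. This raises the corresponding question for the closed unit ball $B_X$ of a Banach space $X$, and the related question of whether $B_X$ is uniformly or Lipschitz equivalent to the sphere $S_X$; see [GK], [BL, Chapter 9] and [Iv].

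In infinite dimensions, Klee [Kl] showed that the Hilbert ball and sphere are homeomorphic, and Benyamini and Sternfeld [BS] showed that $S_X$ is a Lipschitz retract of $B_X$. Ives [Iv] showed that the Hilbert ball and sphere are Lipschitz equivalent if and only if the space and a half-space are. By a theorem of Goebel, an involution of a closed convex set with Lipschitz constant less than $2$ has a fixed point; see [GK].

**Theorem C.** *If $X=L^1$ or $X=C[0,1]$, then $B_X$ and $S_X$ are bi-Lipschitz equivalent. For $1<p<\infty$, the ball and sphere of $L^p$ are homeomorphic by a map that is Hölder in both directions.*

Conjugating the antipodal map gives involutions of these balls with displacement bounded below. They are Lipschitz for $L^1$ and $C[0,1]$, and Hölder for Hilbert space.

We do not settle two Lipschitz questions: the Problem for Lipschitz group operations, and the Lipschitz equivalence of the Hilbert ball and sphere.

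### Method

Our use of a logarithm resembles that of Badea, Devinck and Grivaux [BDG]. They reduce the escape of the powers of a Banach algebra element to a question on the circle. Once the spectrum is known to avoid a branch cut, they linearize by taking a logarithm.

We construct a logarithm on $L^p(\mathbb T)$, the unitary group of $L^\infty$. In the $L^p$ metric every neighbourhood contains elements whose spectrum is the whole circle, so no fixed cut works. We let the cut be a function $a_x$ depending Hölder continuously on $x$. It is chosen so that the spectral distribution of $x-a_x$ has mass $O(\sqrt\delta)$ within $\delta$ of $0$, uniformly in $x$.

In [BDG], the identity $\log a^n=n\log a$ rules out small subgroups. Our logarithm gives up this identity but is global, and it transfers the small subgroups of $L^p(\mathbb T)$ to a group law on $L^p$.

Theorem C is logically independent of this construction. It uses Pitman's path transformation [Pi].

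Throughout, $C$ denotes a constant that may change from line to line.

## 2. Two lemmas on weights

The first lemma selects the last $\eta$ units of mass of a sequence. Similar truncations occur in Goebel's minimal displacement examples in $L^1$; see [GK].

**Lemma 1.** *Fix $\eta>0$. For a non-negative summable sequence $m=(m_n)_{n\ge1}$ put*
$$T_n=\sum_{j>n}m_j\quad(n\ge0),$$
$$W_0=(\eta-T_0)^+,\qquad W_n=\min\{m_n,(\eta-T_n)^+\}\quad(n\ge1).$$
*Write $W^\eta(m)=(W_n)_{n\ge0}$. Then $\sum_nW_n=\eta$, and $W_n>0$ implies $T_n<\eta$. Moreover,*
$$\|W^\eta(m)-W^\eta(m')\|_{\ell^1}\le2\|m-m'\|_{\ell^1}.$$

*Proof.* For $n\ge1$ we have $W_n=(\eta-T_n)^+-(\eta-T_{n-1})^+$, so the sum telescopes to $\eta$. The second assertion is clear.

Increase one coordinate $m_j$ by $h\ge0$. Then $W_n$ is unchanged for $n>j$, $W_j$ increases by at most $h$, and $W_n$ does not increase for $n<j$. The total stays equal to $\eta$, so the change in $\ell^1$ is at most $2h$.

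Now replace the coordinates of $m$ by those of $m'$ one at a time. The resulting sequences converge to $m'$ in $\ell^1$, and each $W_n$ is continuous in $m$. Fatou's lemma gives the estimate. ∎

The second lemma is a standard form of correlated sampling; compare [KT] and [AS].

**Lemma 2.** *Let $X_0,X_1,\dots$ be independent exponential random variables of mean $1$. For a non-negative sequence $w$ of sum $\eta>0$, there is almost surely a unique index $\tau(w)$ minimizing $X_n/w_n$, where $X_n/0=\infty$. If $w'$ is another such sequence of sum $\eta$, then*
$$\mathbb P(\tau(w)\ne\tau(w'))\le\|w-w'\|_{\ell^1}/\eta.$$

*Proof.* Suppose $w_n,w'_n>0$, and put $c_j=\max(w_j/w_n,\,w'_j/w'_n)$, so that $c_n=1$. The index $n$ is the strict minimizer for both sequences exactly when $X_j>c_jX_n$ for all $j\ne n$. This event has probability
$$\int_0^\infty e^{-t\sum_jc_j}\,dt=\frac1{\sum_jc_j}\ge\frac{\min(w_n,w'_n)}{\sum_j\max(w_j,w'_j)}.$$
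For $w'=w$ the probability is $w_n/\eta$. These numbers sum to $1$, so $\tau(w)$ exists almost surely. In general, summing over $n$ gives
$$\mathbb P(\tau(w)\ne\tau(w'))\le1-\frac{\sum_j\min(w_j,w'_j)}{\sum_j\max(w_j,w'_j)}\le\frac{\|w-w'\|_{\ell^1}}{\eta}.\qquad∎$$

## 3. The branch cut and the logarithm

All standard atomless probability spaces are isomorphic modulo null sets, so we may replace $[0,1]$ by any one of them. We use the product space $\Omega$ whose independent coordinates are

- exponential variables $X_n$ of mean $1$, for $n\ge0$;
- uniform variables $V_{n,k}$ on $[0,1]$, for $n,k\ge1$.

When a real function is added to a $\mathbb T$-valued one, it is first reduced modulo $1$.

**Proposition 3.** *One can assign to each measurable $x:\Omega\to\mathbb T$ a measurable $a_x:\Omega\to[0,1]$ so that, for all $x,y$ and all $\delta>0$,*
$$\|a_x-a_y\|_1\le C\|x-y\|_2^{1/5},\tag{1}$$
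$$\mathbb P(|x-a_x|\le\delta)\le18\sqrt\delta.\tag{2}$$

*Proof.* **Construction.** For $n\ge0$, let $\mathcal F_n$ be generated by all the $X_j$ and by the $V_{m,k}$ with $m\le n$ and $k\ge1$. These σ-algebras increase and generate that of $\Omega$. Let $\mathbb E_n$ be conditional expectation on $\mathcal F_n$, and let $D_n=\mathbb E_n-\mathbb E_{n-1}$ for $n\ge1$. Put
$$u_x=e^{2\pi ix},\qquad m_n(x)=\|D_nu_x\|_2^2.$$
By orthogonality and martingale convergence,
$$T_n(x):=\sum_{j>n}m_j(x)=\|u_x-\mathbb E_nu_x\|_2^2.$$

Let $\eta_k=32^{-k}$ for $k\ge1$. For fixed $x$, the sequence $W^{\eta_k}(m(x))$ is non-random. Hence
$$\tau_k(x)=\tau\big(W^{\eta_k}(m(x))\big)$$
is an $\mathcal F_0$-measurable random index. Define
$$a_x=\sum_{k\ge1}2^{-k}\,V_{\tau_k(x)+1,\,k}.$$

**Proof of (1).** Let $d=\|x-y\|_2$. We may assume $0<d\le\frac12$. By Cauchy–Schwarz and orthogonality,
$$\|m(x)-m(y)\|_{\ell^1}\le\sum_n\|D_n(u_x-u_y)\|_2\big(\|D_nu_x\|_2+\|D_nu_y\|_2\big)\le2\|u_x-u_y\|_2\le4\pi d.$$
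Lemmas 1 and 2 give $\mathbb P(\tau_k(x)\ne\tau_k(y))\le8\pi\,32^kd$. Therefore
$$\|a_x-a_y\|_1\le\sum_{k\ge1}2^{-k}\min(1,\,8\pi\,32^kd).$$
Let $K\ge0$ be the largest integer with $32^Kd\le1$. The terms with $k\le K$ sum to at most $C\,16^Kd\le C\,2^{-K}$. The others sum to at most $2^{-K}$. Since $2^{-K}<2d^{1/5}$, this proves (1).

**Proof of (2).** Fix $x$ and $k$. Let $\nu$ be the least $n$ with $T_n(x)<\eta_k$; it is non-random. By Lemma 1, $\tau_k(x)\ge\nu$ almost surely.

Let $\mathcal G$ be generated by $\mathcal F_\nu$ and all the $V_{m,j}$ with $j\ne k$. The variables $V_{m,k}$ with $m>\nu$ are independent of $\mathcal G$, and $\tau_k(x)$ is $\mathcal G$-measurable. Splitting according to the value of $\tau_k(x)$ shows that $V_{\tau_k(x)+1,k}$ is uniform and independent of $\mathcal G$.

Every other term of $a_x$ is $\mathcal G$-measurable. So, conditionally on $\mathcal G$, the variable $a_x\bmod1$ is uniform on an arc of length $2^{-k}$.

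Put $v=\mathbb E_\nu u_x$, which is $\mathcal G$-measurable, and put $\delta_k=4^{-k}$. Chebyshev's inequality gives
$$\mathbb P(|u_x-v|>\delta_k)\le\eta_k/\delta_k^2=2^{-k}.$$
If $|u_x-v|\le\delta_k$ and $|x-a_x|\le\delta_k$, then
$$|e^{2\pi ia_x}-v|\le(2\pi+1)\delta_k\le8\delta_k.\tag{3}$$

For $a,b\in\mathbb T$ we have $|e^{2\pi ia}-e^{2\pi ib}|\ge4|a-b|$. So for each fixed $\zeta\in\mathbb C$, the set $\{a\in\mathbb T:|e^{2\pi ia}-\zeta|\le8\delta_k\}$ has diameter at most $4\delta_k$, and hence measure at most $8\delta_k$. Conditioning on $\mathcal G$, the event (3) has probability at most $2^k\cdot8\delta_k=8\cdot2^{-k}$. Thus
$$\mathbb P(|x-a_x|\le4^{-k})\le9\cdot2^{-k}.$$
For $\delta\le\frac14$, choose $k$ with $4^{-k-1}<\delta\le4^{-k}$ to obtain (2). For larger $\delta$, (2) is trivial. ∎

**Proof of Theorem B.** Let $\{t\}\in[0,1)$ be the representative of $t\in\mathbb T$. Define
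$$s(x)=a_x+\{x-a_x\}.$$
Then $0\le s(x)\le2$ and $s(x)\equiv x\pmod1$.

Put $z=x-a_x$, $z'=y-a_y$ and $D=\|z-z'\|_1\le\frac12$. By (1), $D\le C\|x-y\|_2^{1/5}$.

Wherever $|z|>\delta$ and $|z-z'|\le\delta$, we have $|\{z\}-\{z'\}|=|z-z'|$. Elsewhere $|\{z\}-\{z'\}|\le1$. By (2) and Markov's inequality,
$$\|\{z\}-\{z'\}\|_1\le D+18\sqrt\delta+D/\delta.$$
Taking $\delta=D^{2/3}$ bounds the left side by $20D^{1/3}$, and this bound is trivial if $D=0$. Together with (1), this gives
$$\|s(x)-s(y)\|_1\le C\|x-y\|_2^{1/15}.$$
Finally, the pointwise bounds $|x-y|\le\frac12$ and $|s(x)-s(y)|\le2$ give
$$\|x-y\|_2\le\|x-y\|_1^{1/2}\le\|x-y\|_p^{1/2},\qquad\|s(x)-s(y)\|_p\le2\|s(x)-s(y)\|_1^{1/p}.$$
The theorem follows. ∎

## 4. Proof of Theorem A

Write $Y\approx Z$ if there is a tame bijection $Y\to Z$ with tame inverse. This is an equivalence relation, and it is compatible with finite products.

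Let $q:G\to H$ be a Lipschitz homomorphism of commutative groups with invariant metrics. If $q$ has a tame right inverse $\sigma$, not necessarily additive, then
$$G\approx\ker q\times H.\tag{4}$$
Indeed, the maps $g\mapsto(g-\sigma(qg),\,qg)$ and $(k,h)\mapsto k+\sigma(h)$ are tame and mutually inverse. This use of non-linear sections is familiar from Aharoni–Lindenstrauss [AL].

Put $E=L^p$, $N=L^p(\mathbb Z)$ and $U=L^p(\mathbb T)$. Splitting $[0,1]$ into halves shows that $E\approx E\times E$ and $N\approx N\times N$.

**Step 1: $N$ is a factor of $E$.** Reduction modulo $1$ is a $1$-Lipschitz homomorphism $E\to U$ with kernel $N$. Theorem B and (4) give
$$E\approx N\times U.\tag{5}$$

**Step 2: $E$ is a factor of $N$.** Realize $N$ on the square $[0,1]^2$. Define $q:N\to E$ and $\sigma:E\to N$ by
$$(qg)(\omega)=\int_0^1g(\omega,t)\,dt,\qquad\sigma(f)(\omega,t)=\lfloor f(\omega)+t\rfloor.$$
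By Jensen's inequality, $q$ is a $1$-Lipschitz homomorphism. Since $\int_0^1\lfloor r+t\rfloor\,dt=r$ for real $r$, we have $q\sigma(f)=f$.

For $h\ge0$, the function $t\mapsto\lfloor r+h+t\rfloor-\lfloor r+t\rfloor$ takes values in $[0,h+1]$ and has integral $h$ over $[0,1]$. So its $p$-th power has integral at most $h(h+1)^{p-1}\le2^{p-1}(h+h^p)$. Hence
$$\|\sigma(f)-\sigma(f')\|_p^p\le2^{p-1}\big(\|f-f'\|_p+\|f-f'\|_p^p\big).$$
As $\sigma(0)=0$, the map $\sigma$ takes values in $N$, and it is tame. With $M=\ker q$, (4) gives
$$N\approx M\times E.\tag{6}$$

**Step 3: Pełczyński's decomposition argument.** By (5) and (6),
$$E\approx N\times U\approx N\times N\times U\approx N\times E\approx M\times E\times E\approx M\times E\approx N.$$
Substituting $N\approx E$ in (5) gives $E\approx E\times U$. These are the homeomorphisms in cases 1 and 2.

**Step 4: profinite groups.** Let $A=L^p(\mathbb Z/2\mathbb Z)$, where the two points of $\mathbb Z/2\mathbb Z$ are at distance $1$. Reduction modulo $2$ is a $1$-Lipschitz homomorphism $N\to A$ with kernel $2N\approx N$. Choosing the representatives $0$ and $1$ gives an isometric right inverse. Thus $N\approx N\times A$, and so $E\approx E\times A$.

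An infinite metrizable profinite group $\Gamma$ has a compatible bi-invariant metric and is homeomorphic to $\{0,1\}^{\mathbb N}$. A homeomorphism between compact metric spaces induces a uniform homeomorphism between the corresponding $L^p$ spaces of maps, because both carry the uniformity of convergence in measure.

Give $\{0,1\}^{\mathbb N}$ the metric $\big(\sum_{j\ge1}2^{-j}|a_j-b_j|\big)^{1/p}$. Its $L^p$ space of maps is isometric to $A$, realized on $[0,1]\times\mathbb N$ with weights $2^{-j}$. Hence $E\times L^p(\Gamma)$ is uniformly homeomorphic to $E\times A$, and so to $E$.

**Step 5: algebraic properties.** No non-zero element of $N$ is divisible by every positive integer. So every homomorphism $\mathbb R\to N$ is trivial. A non-discrete Banach–Lie group has non-trivial one-parameter subgroups, so $N$ is not a Banach–Lie group.

In $L^p(\mathbb T)$ or $L^p(\Gamma)$, consider the functions that are constant on $[0,\varepsilon]$ and equal to the identity elsewhere. They form a copy of $\mathbb T$ or $\Gamma$ of diameter $O(\varepsilon^{1/p})$. Banach–Lie groups have no small subgroups, so the groups in cases 2 and 3 are not Banach–Lie groups.

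Finally, $(f,x)\in E\times U$ lies on the one-parameter subgroup $t\mapsto(tf,\ ts(x)\bmod1)$. ∎

**Remark.** In $N$ we have $\|nf\|_p=n\|f\|_p$. So $N$ has the escape property of [BDG] along every strictly increasing sequence of positive integers. Its metric is also minimal in the sense of Rosendal [Ro, Theorem 3]. Thus the answer to the Problem stays negative even under these escape hypotheses.

## 5. Proof of Theorem C

Write $Y\sim Z$ for bi-Lipschitz equivalence. Let $Y$ be either of the following spaces of functions $f:[0,\infty)\to\mathbb R$ with $f(0)=0$:

- $Y_\infty$: the continuous functions with a finite limit at infinity, with the supremum norm;
- $Y_1$: the primitives of integrable functions, with norm $\int_0^\infty|f'|$.

These spaces are isomorphic to $C[0,1]$ and $L^1$ respectively. Each is isomorphic to its direct sum with $\mathbb R$. Put
$$K=\{g\in Y:\ t+g(t)\ge0\text{ for all }t\}.$$

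The bijection in the next lemma is Pitman's transformation [Pi], applied to paths with drift. The estimate in $Y_1$ is of the kind known for the play operator of hysteresis theory [BrS].

**Lemma 4.** $Y\sim K\times[0,\infty)$.

*Proof.* Call a pair $(w,m)$ of continuous functions on $[0,\infty)$ *admissible* if

- $w(0)=m(0)=0$, $w\ge0$, and $w(t)\to\infty$ as $t\to\infty$;
- $m$ is non-decreasing, and locally constant on $\{w>0\}$.

Then $m$ is eventually equal to a constant $c$. With $z=w-m$ and $r=w+m$, we claim that
$$m(t)=-\min_{s\le t}z(s),\tag{7}$$
$$m(t)=\min\Big(c,\ \min_{s\ge t}r(s)\Big).\tag{8}$$
For $s\le t$ we have $z(s)\ge-m(t)$, with equality at the last zero of $w$ in $[0,t]$. This gives (7). For $s\ge t$ we have $r(s)\ge m(t)$, with equality at the first zero of $w$ in $[t,\infty)$. If there is no such zero, then $m(t)=c$. Since always $m(t)\le c$, this gives (8).

Given $f\in Y$, put $z(t)=t+f(t)$ and define $m$ by (7). The pair $(z+m,m)$ is admissible. Set
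$$P(f)=(f+2m,\ m(\infty)).$$
Given $(g,c)\in K\times[0,\infty)$, put $r(t)=t+g(t)$ and define $m$ by (8). The pair $(r-m,m)$ is admissible and $m(\infty)=c$. Set
$$Q(g,c)=g-2m.$$

In both constructions $m\in Y$. For $Y_1$, note that $m$ is eventually constant and that $m(b)-m(a)$ is at most $\int_a^b|z'|$, respectively $\int_a^b|r'|$. Also $z+2m\ge0$ in the first construction, so $P$ takes values in $K\times[0,\infty)$. Every admissible pair satisfies both (7) and (8), so $P$ and $Q$ are mutually inverse.

It remains to prove the Lipschitz bounds. Take two inputs, and let $\Delta$ denote the difference of corresponding quantities, so that $\Delta m=m_1-m_2$. By (7) and (8),
$$\|\Delta m\|_\infty\le\|\Delta f\|_\infty,\qquad\|\Delta m\|_\infty\le\|\Delta g\|_\infty+|\Delta c|.$$
This settles the case of $Y_\infty$.

For $Y_1$, use $\Delta w=\Delta f+\Delta m=\Delta g-\Delta m$. The following hold almost everywhere.

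- On $\{\Delta w>0\}$ we have $w_1>0$, so $m_1'=0$ and $\Delta m'\le0$.
- On $\{\Delta w<0\}$ we have $\Delta m'\ge0$, by symmetry.
- On $\{\Delta w=0\}$ the derivatives of $\Delta w$ and $|\Delta w|$ vanish, so $|\Delta m'|=|\Delta f'|=|\Delta g'|$.

In all three cases,
$$|\Delta m'|\le|\Delta f'|-\tfrac{d}{dt}|\Delta w|,\qquad|\Delta m'|\le|\Delta g'|+\tfrac{d}{dt}|\Delta w|.$$
Integrate, using $\Delta w(0)=0$ and $\Delta w(\infty)=\Delta g(\infty)-\Delta c$. In the norm of $Y_1$ this gives
$$\|\Delta m\|\le\|\Delta f\|,\qquad\|\Delta m\|\le2\|\Delta g\|+|\Delta c|.$$
So $P$ and $Q$ are Lipschitz. ∎

**From Lemma 4 to half-spaces.** Doubling the polar angle shows that a closed quadrant is bi-Lipschitz equivalent to a closed half-plane. Hence
$$Y\times[0,\infty)\sim K\times[0,\infty)^2\sim K\times[0,\infty)\times\mathbb R\sim Y\times\mathbb R.$$
Put $Z=Y\oplus_1\mathbb R$ and $Z_+=Y\times[0,\infty)$. We have a bi-Lipschitz bijection $F:Z_+\to Z$. After a translation, $F(0)=0$.

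**From half-spaces to balls.** For Hilbert space this implication is in [Iv]. We give a proof for general norms.

Let $\iota(z)=z/\|z\|^2$. For $0<\|z\|\le\|z'\|$, write
$$\iota z-\iota z'=\frac{z-z'}{\|z'\|^2}+z\Big(\frac1{\|z\|^2}-\frac1{\|z'\|^2}\Big).$$
This gives $\|\iota z-\iota z'\|\le3\|z-z'\|/(\|z\|\|z'\|)$. Since $\iota$ is an involution, the reverse inequality holds with constant $\frac13$.

Let $\Sigma$ be the unit sphere of $Z\oplus_1\mathbb R$. Define a bijection $\theta:Z\to\Sigma\setminus\{(0,1)\}$ by
$$\theta(z)=\begin{cases}(z,\ \|z\|-1)&\text{if }\|z\|\le1,\\(\iota z,\ 1-\|\iota z\|)&\text{if }\|z\|\ge1.\end{cases}$$
We claim that, up to absolute constants,
$$\|\theta z-\theta z'\|\asymp\frac{\|z-z'\|}{(1+\|z\|)(1+\|z'\|)}.\tag{9}$$
This is clear if both norms are at most $1$. If both are at least $1$, it follows from the estimate for $\iota$. If $\|z\|\le1$ and $\|z'\|\ge2$, both sides are comparable to $1$.

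There remains the case $\|z\|\le1\le\|z'\|\le2$. For the upper bound, split the segment $[z,z']$ at a point of norm $1$. For the lower bound, use
$$\|z-z'\|\le\|z-\iota z'\|+(1+\|z'\|)(1-\|\iota z'\|)\le3\|\theta z-\theta z'\|.$$
This proves (9).

Since $1+\|Fz\|\asymp1+\|z\|$, (9) shows that $\theta F\theta^{-1}:\theta(Z_+)\to\theta(Z)$ is bi-Lipschitz. It extends to a bi-Lipschitz bijection between the closures, which are
$$\Sigma_+=\{(y,a,b)\in Y\times\mathbb R^2:\ \|y\|+a+|b|=1,\ a\ge0\}\qquad\text{and}\qquad\Sigma.$$
Forgetting the coordinate $a$ gives $\Sigma_+\sim B_Z$. Therefore $B_Z\sim S_{Z\oplus_1\mathbb R}$.

Both $Z$ and $Z\oplus_1\mathbb R$ are isomorphic to the relevant space $X$. Isomorphic spaces have bi-Lipschitz equivalent balls and bi-Lipschitz equivalent spheres, by radial rescaling. Thus $B_X\sim S_X$ for $X=L^1$ and $X=C[0,1]$.

**Passing to $L^p$.** The Mazur map $\mu(f)=\operatorname{sign}(f)|f|^{1/p}$ takes the ball of $L^1$ onto the ball of $L^p$, and the sphere onto the sphere. On these balls it satisfies the classical estimates (see [BL, Chapter 9])
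$$\|\mu f-\mu g\|_p\le2\|f-g\|_1^{1/p},\qquad\|\mu^{-1}f-\mu^{-1}g\|_1\le2p\|f-g\|_p.$$
Conjugating the equivalence for $L^1$ by $\mu$ completes the proof. ∎
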